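\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ov}{\overline}

\begin{document}
\title[Interpolation spaces for Sobolev couples]{A description of all
interpolation spaces for Sobolev couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

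\begin{abstract}
For $1<p<\infty$, $p\ne2$, the couple $(L^p,W^{k,p})$ is the classical example
of a couple whose interpolation spaces are not all given by the real
$K$-method. We describe all of them, including the quasi-Banach ones. When the
number $t$ in the $K$-functional is replaced by a finite-dimensional affine
subspace, the functional becomes a norm of Triebel-Lizorkin type, and the
theorems of Calder\'on-Mityagin and Brudnyi-Kruglyak on the description of
interpolation spaces hold again. The relatively closed interpolation spaces
that obey the localization principle are Triebel-Lizorkin spaces whose fine
index is a sequence lattice. Away from the endpoints of smoothness, the lattices
that occur are exactly those isomorphic to a subspace of a quotient of $L^p$.
We also prove that there is an interpolation space between $L^p$ and $W^{k,p}$
which no finite composition of the real, complex, Gustavsson-Peetre and
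Ovchinnikov methods produces, whatever their parameters.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of interpolation theory is to find all interpolation spaces of
a given couple. Calder\'on \cite{Cal66} and Mityagin \cite{Mit} solved it for
$(L^1,L^\infty)$, and the answer depends only on the Peetre $K$-functional: if
$K(t,g)\le K(t,f)$ for all $t>0$, then $g=Tf$ for an operator $T$ of controlled
norm on both spaces. The same is true for weighted $L^p$-couples and for Hilbert
couples \cite{Sed,Sparr,Ameur}. By the $K$-divisibility theorem of Brudnyi and
Kruglyak \cite{BK}, every Banach interpolation space of such a
\textit{Calder\'on-Mityagin couple} is a space of the real $K$-method.
Astashkin and Nilsson \cite{AN} carried this description over to $L$-convex
quasi-Banach lattices, using a $p$-th power form of $K$-divisibility and
quasi-Banach parameters.

\vskip0.2cm

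This theory does not reach the Sobolev couple. In his report of 1971, Peetre
\cite[Problem~9.1]{Peetre} asked for a determination of all interpolation
spaces, and in Example~9.2 he named $(L^p,W^{2,p})$, $p\neq2$, as perhaps the
simplest couple for which $K$-spaces do not suffice; see also Cwikel \cite{Cw}.
For $p=2$ the interpolation spaces are known from the theory of Hilbert couples
(see \cite{MM} for the Hilbertian ones). For $p\ne2$ there are the Besov spaces,
the Bessel potential spaces $H^s_p$, and whatever can be derived from these by
further interpolation. The Triebel-Lizorkin spaces $F^s_{p,q}$ are in general
not interpolation spaces, which led to the methods of \cite{Ku,LL} for
restricted classes of operators. We know of no earlier description of the whole
class $Int(L^p,W^{k,p})$ for any $1<p<\infty$ other than $2$.

\vskip0.2cm

Our aim is to give such a description, and to show that the classical methods
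cannot give one. Sections~\ref{Prel} and~\ref{Aux} contain definitions and two
auxiliary lemmas.

\vskip0.2cm

In Section~\ref{CM} we introduce a functional $K(V,f)$, in which $V$ is a
finite-dimensional affine subspace. It is computed by integrating over $\R^n$ a
convex function of the Littlewood-Paley sequence of $f$.
Theorem~\ref{orbits} is a Calder\'on-Mityagin theorem for this functional, valid
for every couple $(F^{s_0}_{p_0,q_0},F^{s_1}_{p_1,q_1})$ with
$1<p_i,q_i<\infty$. In Section~\ref{Descr} we deduce that the quasi-Banach
interpolation spaces of such a couple are exactly the $K$-spaces built on
$K(V,f)$ (Theorem~\ref{all}).

\vskip0.2cm

In Section~\ref{TL} we turn to the couple $(H^{s_0}_p,H^{s_1}_p)$. Here $K(V,f)$
is the norm of a space $F^E_p$, defined like $F^s_{p,q}$ but with a sequence
lattice $E$ in place of a weighted $l^q$. Theorem~\ref{local} shows that limits
of these norms give precisely the relatively closed interpolation spaces that
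obey the localization principle. Theorem~\ref{SQ} identifies the lattices: if
the smoothness of $E$ lies strictly between $s_0$ and $s_1$, then
\textit{$F^E_p$ is an interpolation space if and only if $E$ is isomorphic to a
subspace of a quotient of $L^p$}. The restriction on smoothness is needed only
for this geometric form of the answer, and we do not know how to remove it
(Problem~\ref{problem}).

\vskip0.2cm

Section~\ref{Iter} shows that a parameter of a new kind is unavoidable. Start
from $L^p$ and $W^{k,p}$, and apply to the spaces already obtained the real
method with an arbitrary lattice parameter, the complex method, or the methods of
Gustavsson-Peetre and Ovchinnikov. By Theorem~\ref{noniter}, if $p\ne2$, some
interpolation space is never reached. The proof is a counting argument.
Section~\ref{Appl} contains applications. In particular, $F^s_{p,q}$ is an
interpolation space exactly when $q$ lies between $p$ and $2$, and quasi-Banach
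parameters are needed in Theorem~\ref{all} even to describe Banach spaces.

\vskip0.2cm

Several ideas below are borrowed. Proposition~\ref{duality} is a Hahn-Banach
argument. It uses the trace duality familiar from the method of orbits
\cite{Ov}, and it builds a subquotient from a tensor representation, as in the
work of Kwapie\'n \cite{Kw}. The separation argument of Lemma~\ref{separation}
is of the kind used by Hernandez \cite{He} and de la Salle \cite{dlS}. The
parameter in Theorem~\ref{all} is modelled on \cite[Section~7]{AN}.

\section{Preliminaries}\label{Prel}

All spaces are complex. We write $A\preceq B$ if $A\le CB$ with $C$ independent
of the variable elements, and $A\cong B$ if $A\preceq B\preceq A$. The norm of an
element outside a space is $\infty$. Measure spaces are $\sigma$-finite.

\subsection{Interpolation spaces}

For a Banach couple $\ov X=(X_0,X_1)$ put $\Delta(\ov X)=X_0\cap X_1$ and
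$\Sigma(\ov X)=X_0+X_1$. The space $\fL(\ov X,\ov Y)$ consists of the linear
maps $T:\Sigma(\ov X)\to\Sigma(\ov Y)$ with
$\|T\|:=\max_i\|T\|_{X_i\to Y_i}<\infty$. By $Int(\ov X)$ we denote the class of
intermediate quasi-Banach spaces $X$ on which every $T\in\fL(\ov X)$ is bounded.
Then $\|T\|_{X\to X}\preceq\|T\|$ by the closed graph theorem. For
$0\neq x\in\Sigma(\ov X)$, the \textit{orbit}
$\mathrm{Orb}(x)=\{Tx:T\in\fL(\ov X)\}$ with the quotient norm is a Banach
interpolation space. We call $X$ \textit{relatively closed} if
$\|x\|_X\preceq\sup_i\|x_i\|_X$ whenever $x_i\to x$ in $\Sigma(\ov X)$.

A couple $\ov Y$ is \textit{regular} if $\Delta(\ov Y)$ is dense in $Y_0$ and
$Y_1$. In this case $\Sigma(\ov Y)^*\subset Y_i^*\subset\Delta(\ov Y)^*$. The
\textit{$K$-spaces} of the real method are normed by $\|K(\cdot,x)\|_\Phi$, where
$\Phi$ is a function lattice on $(0,\infty)$ and
$K(t,x)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\}$; see \cite{BK}.

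\subsection{Sequence lattices and subquotients of $L^p$}

Sequences $c=(c_k)$ are indexed by $k\ge0$. The unit vectors are $e_k$, and
$P_N$ is the restriction to $k\le N$. For $d\in\Z$ the shift $\tau^d$ sends $e_k$
to $e_{k+d}$, or to $0$ if $k+d<0$. By a \textit{sequence lattice} we mean a
space $E$ obtained from a lattice norm on the finitely supported sequences
$c_{00}$ by setting $\|c\|_E=\sup_N\|P_Nc\|_E$. An example is $l^q_s$, with the
norm $\|(2^{ks}c_k)\|_{l^q}$. We always assume that $E\subset l^2_s$ for some
$s\in\R$.

A Banach space is an \textit{$SQ_p$-space} if it is isometric to a subspace of a
quotient of some $L^p(\nu)$. We use Kwapie\'n's theorem \cite{Kw} in the following
form. A Banach space $E$ is an $SQ_p$-space if and only if
\begin{equation}\label{kw}
\|B\otimes \mathrm{id}_E\|_{L^p(E)\to L^p(E)}\le\|B\|_{L^p\to L^p}
\end{equation}
for all operators $B$ on finite-dimensional $L^p$-spaces, and then \eqref{kw}
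holds on all $L^p$-spaces. If $q$ lies between $p$ and $2$, then $l^q$ is an
$SQ_p$-space, by stable random variables and duality. For other $q$ it is not
isomorphic to one, by type and cotype.

\subsection{Sobolev and Triebel-Lizorkin spaces}

Fix $\varphi_0\in C^\infty(\R^n)$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge3/2$. Put $\varphi_k(\xi)=\varphi_0(2^{-k}\xi)-\varphi_0(2^{1-k}\xi)$ for
$k\ge1$. For $f\in\mathcal S'(\R^n)$ let $\Lambda_kf=(\varphi_k\hat f)^\vee$ and
$\Lambda f=(\Lambda_kf)_{k\ge0}$. The space $F^E_p$ is defined by the norm
\[
\|f\|_{F^E_p}=\Big(\int_{\R^n}\|\Lambda f(\omega)\|_E^p\,d\omega\Big)^{1/p}.
\]
For $E=l^q_s$ this is $F^s_{p,q}$. If $1<p<\infty$, then $F^s_{p,2}=H^s_p$, and
$H^k_p=W^{k,p}$ for $k=0,1,\dots$.

Given $1<p_i,q_i<\infty$ and $s_i\in\R$, we consider the couples
\begin{gather*}
\ov F=(F^{s_0}_{p_0,q_0},F^{s_1}_{p_1,q_1}),\qquad
\ov l=(l^{q_0}_{s_0},l^{q_1}_{s_1}),\\
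\ov M(\Omega)=\big(L^{p_0}(\Omega;l^{q_0}_{s_0}),L^{p_1}(\Omega;l^{q_1}_{s_1})\big).
\end{gather*}
The last one is a regular couple of reflexive spaces. There is
$R\in\fL(\ov M(\R^n),\ov F)$ with $R\Lambda=\mathrm{id}$
\cite[Sections~2.3, 2.4]{Tr1}, and we put $\gamma=\|R\|$. Elements of
$\Sigma(\ov M(\N))$ are \textit{arrays} $z=(z_{jk})$ with rows $z_j$; the columns
are indexed by $k$.

By the \textit{Sobolev case} we mean $p_0=p_1=p$, $q_0=q_1=2$, $s_0<s_1$. We then
write $\ov H=(H^{s_0}_p,H^{s_1}_p)$ for $\ov F$. Fix $\psi\in C_c^\infty(\R^n)$
whose translates $\psi_j=\psi(\cdot-j)$, $j\in\Z^n$, sum to $1$. An intermediate
space $X$ for $\ov H$ is \textit{localizable} if
\[
\|f\|_X^p\cong\sum_{j\in\Z^n}\|\psi_jf\|_X^p,\qquad f\in\Sigma(\ov H).
\]
The localization principle says that all spaces $H^s_p$ satisfy this equivalence;
see \cite{St} and \cite[Theorem~2.4.7]{Tr2}.

\section{Auxiliary results}\label{Aux}

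In this section we are in the Sobolev case.

\begin{lemma}\label{discrete}
There are linear maps $J$ and $J'$ with $J'J=\mathrm{id}$ such that
$J:l^p(E)\to F^E_p$ and $J':F^E_p\to l^p(E)$ are bounded for every sequence
lattice $E$, with bounds independent of $E$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $h$ with $\hat h$ supported in $|\xi|<1/8$ and a large
$a>0$ so that the functions $h_j=h(\cdot-aj)$, $j\in\Z^n$, are orthonormal.
Identify $\Z^n$ with $\N$, take $\xi_k\in\R^n$ with $|\xi_k|=\frac78 2^k$, and put
\[
Jz=\sum_{j,k}z_{jk}e^{i\xi_k\cdot\omega}h_j,\qquad
(J'f)_{jk}=\int\Lambda_kf\,e^{-i\xi_k\cdot\omega}\,\ov{h_j}\,d\omega .
\]
On the ball $|\xi-\xi_k|<1/8$ we have $\varphi_k=1$, and the other $\varphi_l$
vanish. Hence $\Lambda_kJz=e^{i\xi_k\cdot\omega}\sum_jz_{jk}h_j$ and $J'Jz=z$.
Moreover,
\[
\|\Lambda Jz(\omega)\|_E\le\sum_j|h_j(\omega)|\,\|z_j\|_E,\qquad
\|(J'f)_j\|_E\le\int|h_j|\,\|\Lambda f\|_E\,d\omega.
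\]
Since $h\in L^1$ and $\sum_j|h_j|$ is bounded, Schur's test completes the proof.
\end{proof}

An operator of the form $(x_k)\mapsto(B_kx_k)$ will be called \textit{diagonal}.

\begin{lemma}\label{diag}
(i) Every $T\in\fL(\ov M(\Omega),\ov M(\Omega'))$ has a coordinatewise convergent
expansion $Tx=\sum_{d\in\Z}\tau^dD_dx$ with diagonal operators $D_d$ such that
\[
\|D_d\|_{L^p(l^2)\to L^p(l^2)}\le\min(2^{-ds_0},2^{-ds_1})\|T\|.
\]
In particular, if $s_0<s<s_1$ and $\delta=\min(s-s_0,s_1-s)$, then
\begin{equation}\label{decay}
\|\tau^dD_d\|_{L^p(l^2_s)\to L^p(l^2_s)}\le2^{-\delta|d|}\|T\|.
\end{equation}

(ii) If a sequence lattice $E$ is an $SQ_p$-space and $D$ is diagonal, then
$\|D\|_{L^p(E)\to L^p(E)}\le C_p\|D\|_{L^p(l^2)\to L^p(l^2)}$.
\end{lemma}

\begin{proof}
(i) Since $P_Nx\to x$ in $\Sigma(\ov M(\Omega))$, we have
$(Tx)_k=\sum_lT_{kl}x_l$ with operators $T_{kl}$ on $L^p$. Put
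$(D_dx)_k=T_{k+d,k}x_k$, read as $0$ if $k+d<0$. With $U_tx=(e^{ikt}x_k)$,
\[
\tau^dD_dx=\frac1{2\pi}\int_0^{2\pi}e^{-idt}U_tTU_{-t}x\,dt,
\]
so that $\|\tau^dD_d\|\le\|T\|$. The shift multiplies the $l^2_{s_i}$-norm of
$D_dx$ by exactly $2^{ds_i}$, and $D_d$ commutes with weights. This gives the
bound.

(ii) Let $D=(B_k)$, and let $r_k$ be the Rademacher functions. By Khintchine's
inequality and its dual, the operator
\[
BG=\sum_{k\le N}r_k\,B_k\Big(\int_0^1G(\cdot,t)r_k(t)\,dt\Big),\qquad
G\in L^p(\Omega\times[0,1]),
\]
has norm at most $C_p\|D\|_{L^p(l^2)\to L^p(l^2)}$. Apply \eqref{kw} to
$G=\sum_{k\le N}r_kx_k\otimes e_k$, and let $N\to\infty$.
\end{proof}

\section{A Calder\'on-Mityagin theorem with an affine parameter}\label{CM}

Let $\cV$ be the set of all affine subspaces $V\subset\C^{m_0}\times\C^{m_1}$,
$m_0,m_1\in\N$, that do not contain $0$ and meet both $\C^{m_0}\times\{0\}$ and
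$\{0\}\times\C^{m_1}$. Coordinates are indexed by pairs $(i,l)$ with $i=0,1$ and
$l\le m_i$. For an element $x$ of a vector space $Z$ put
\[
xV=x\otimes v+Z\otimes(V-V)\subset Z^{m_0+m_1},\qquad v\in V.
\]
Thus, if $V$ is the solution set of a linear system $A\xi=e$, then $xV$ is the
set of $Z$-valued solutions of $Aa=x\otimes e$. For a Banach couple $\ov X$ and
$x\in\Sigma(\ov X)$ we define
\[
L(V,x;\ov X)=\inf\Big\{\sum_{i,l}\|a_{il}\|_{X_i}^{p_i}:(a_{il})\in xV\Big\}.
\]
The case $m_0=m_1=1$ gives the functionals
$\inf(t_0\|x_0\|^{p_0}+t_1\|x_1\|^{p_1})$ used by Sparr \cite{Sparr}.

The functional $L(V,\cdot)$ is convex. Let $v^0,v^1$ be points of $V$ in the two
coordinate subspaces, and let $x=x_0+x_1$ with $x_i\in X_i$. Then
\begin{equation}\label{start}
a^*=x_0\otimes v^0+x_1\otimes v^1\in xV,
\end{equation}
whence $L(V,x)\le C_V(\|x_0\|_{X_0}^{p_0}+\|x_1\|_{X_1}^{p_1})$. The family
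$\{L(V,\cdot):V\in\cV\}$ is closed under multiplication by positive numbers
(rescale the coordinates) and under addition (take $V\times V'$).

\begin{proposition}\label{duality}
Let $\ov X$ be a Banach couple and $\ov Y$ a regular couple of reflexive spaces.
Let $x\in\Sigma(\ov X)$ and $y\in\Sigma(\ov Y)$. Then $y=Tx$ for some
$T\in\fL(\ov X,\ov Y)$ with $\|T\|\le1$ if and only if
$L(V,y;\ov Y)\le L(V,x;\ov X)$ for all $V\in\cV$.
\end{proposition}

\begin{proof}
Necessity holds because $T$ maps $xV$ into $(Tx)V$.

For sufficiency, note that the set $\{Tx:\|T\|\le1\}$ is absolutely convex, and
weakly compact in $\Sigma(\ov Y)$ by reflexivity. So it is enough to fix
$0\ne g\in\Sigma(\ov Y)^*$ and prove that
$|\langle y,g\rangle|\le\sigma:=\sup_{\|T\|\le1}|\langle Tx,g\rangle|$.

Regard the algebraic tensor products $Z_i=X_i\otimes Y_i^*$, with their
projective norms $\pi_i$, as subspaces of $\Sigma(\ov X)\otimes\Delta(\ov Y)^*$.
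On $Z_0+Z_1$, which contains $x\otimes g$, consider the seminorm
$\pi(z)=\inf\{\pi_0(z_0)+\pi_1(z_1):z=z_0+z_1\}$. Take a linear functional $\phi$
with $|\phi|\le\pi$ and $\phi(x\otimes g)=\pi(x\otimes g)$. Its restrictions to
$Z_i$ define contractions $T_i:X_i\to Y_i^{**}=Y_i$. For $u\in\Delta(\ov X)$ and
$g'\in\Sigma(\ov Y)^*$ we have
$\langle T_0u,g'\rangle=\phi(u\otimes g')=\langle T_1u,g'\rangle$. Hence $T_0$ and
$T_1$ define one operator $T$, and
$\pi(x\otimes g)=\langle Tx,g\rangle\le\sigma$.

Given $\varepsilon>0$, we thus have a finite representation
\[
x\otimes g=\sum_{i,l}a_{il}\otimes b_{il},\qquad
\sum_{i,l}\|a_{il}\|_{X_i}\|b_{il}\|_{Y_i^*}<\sigma+\varepsilon .
\]
Rescale each nonzero term so that $\|b_{il}\|=p_i\|a_{il}\|^{p_i-1}$. The function
$t\mapsto t\|b_{il}\|-t^{p_i}$, $t\ge0$, is then maximal at $t=\|a_{il}\|$. To each
of the two groups $i=0,1$ add a term $0\otimes\eta g$, with $\eta>0$ so small that
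the corresponding maximum is less than $\varepsilon$. Now
\[
V=\Big\{\xi:\sum_{i,l}\xi_{il}b_{il}=g\Big\}
\]
belongs to $\cV$, and $(a_{il})\in xV$. By hypothesis there is $(c_{il})\in yV$
with $\sum\|c_{il}\|_{Y_i}^{p_i}\le\sum\|a_{il}\|_{X_i}^{p_i}+\varepsilon$. In
particular, $y\otimes g=\sum c_{il}\otimes b_{il}$.

The traces on $Y_0\otimes Y_0^*$ and $Y_1\otimes Y_1^*$ agree on the intersection
of these spaces, which is $\Delta(\ov Y)\otimes(Y_0^*\cap Y_1^*)$. So they extend
to a linear functional on the sum, and
$\langle y,g\rangle=\sum\langle c_{il},b_{il}\rangle$. Therefore
\begin{align*}
|\langle y,g\rangle|\le\sum\|c_{il}\|\|b_{il}\|
&\le\sum\|c_{il}\|^{p_i}
 +\sum\big(\|a_{il}\|\|b_{il}\|-\|a_{il}\|^{p_i}\big)+2\varepsilon\\
&\le\sigma+4\varepsilon .\qedhere
\end{align*}
\end{proof}

For a general couple, Proposition~\ref{duality} is only a dual form of the orbit
problem. For the couples $\ov M(\Omega)$ it has more content, since the infimum
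can be taken separately at each point. Put $\Psi_V(c)=L(V,c;\ov l)$.

\begin{lemma}\label{pointwise}
For $x\in\Sigma(\ov M(\Omega))$ we have
$L(V,x;\ov M(\Omega))=\int_\Omega\Psi_V(x(\omega))\,d\omega$.
\end{lemma}

\begin{proof}
If $a\in xV$, then $a(\omega)\in x(\omega)V$ a.e., which gives ``$\ge$''. On the
separable space $G=\prod_{i,l}l^{q_i}_{s_i}$ consider the continuous function
$\rho(u)=\sum\|u_{il}\|^{p_i}$. Let $u^1=0,u^2,\dots$ be dense in
$G\cap\big(\Sigma(\ov l)\otimes(V-V)\big)$, and let $a^*$ be as in \eqref{start}.
The integrable functions $\rho_N(\omega)=\min_{j\le N}\rho(a^*(\omega)+u^j)$
decrease to $\Psi_V(x(\omega))$. Choosing the first minimizing $j$ at each point,
we get an element of $xV$ showing that $L(V,x)\le\int\rho_N$. It remains to let
$N\to\infty$.
\end{proof}

\begin{definition}
For $x\in\Sigma(\ov M(\Omega))$, $f\in\Sigma(\ov F)$ and $V\in\cV$ we put
\[
K(V,x)=\inf\Big\{\lambda>0:\int_\Omega\Psi_V(x/\lambda)\le1\Big\},\qquad
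K(V,f)=K(V,\Lambda f).
\]
\end{definition}

Each $K(V,\cdot)$ is a continuous seminorm on the sum space.

\begin{theorem}\label{orbits}
(i) For $x\in\Sigma(\ov M(\Omega))$ and $y\in\Sigma(\ov M(\Omega'))$ the following
conditions are equivalent:

(a) $y=Tx$ for some $T\in\fL(\ov M(\Omega),\ov M(\Omega'))$ with $\|T\|\le1$;

(b) $\int\Psi_V(y)\le\int\Psi_V(x)$ for all $V\in\cV$;

(c) $K(V,y)\le K(V,x)$ for all $V\in\cV$.

(ii) Let $f,g\in\Sigma(\ov F)$. If $K(V,g)\le K(V,f)$ for all $V\in\cV$, then
$g=Tf$ for some $T\in\fL(\ov F)$ with $\|T\|\le\gamma$. Conversely,
$K(V,Tf)\le\gamma\|T\|K(V,f)$ for all $T\in\fL(\ov F)$ and $V\in\cV$.
\end{theorem}

\begin{proof}
(i) The two preceding results give $(a)\Longleftrightarrow(b)$, and
$(a)\Longrightarrow(c)$ follows on applying this to $x/\lambda$ and $y/\lambda$.
Assume (c), and let $L(V,x)\le1$. Then $K(V,y)\le1$, so for each $\lambda>1$
\[
L(V,y)\le\lambda^{\max p_i}L(V,y/\lambda)\le\lambda^{\max p_i}.
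\]
Thus $L(V,y)\le1$. As the functionals $L(V,\cdot)$ may be multiplied by positive
numbers, (b) follows.

(ii) If $\Lambda g=S\Lambda f$ with $\|S\|\le1$, take $T=RS\Lambda$. For the
converse, use $\Lambda Tf=(\Lambda TR)\Lambda f$.
\end{proof}

\section{A description of all interpolation spaces}\label{Descr}

We begin with a substitute for $K$-divisibility. If $p_0=p_1=p$, its first
hypothesis reads $K(V,g)\le(\sum_iK(V,f_i)^p)^{1/p}$, in analogy with
\cite[Section~5]{AN}.

\begin{proposition}\label{div}
Let $g,f_i\in\Sigma(\ov F)$ and $\sum_i\|f_i\|_{\Sigma(\ov F)}<\infty$. Suppose
that $\int\Psi_V(\Lambda g)\le\sum_i\int\Psi_V(\Lambda f_i)$ for all $V$, or that
$K(V,g)\le\sup_iK(V,f_i)$ for all $V$. Then $g=\sum_iT_if_i$ in $\Sigma(\ov F)$,
where $T_i\in\fL(\ov F)$ and $\|T_i\|\le\gamma$.
\end{proposition}

\begin{proof}
Let $\iota_i$ embed $\ov M(\R^n)$ into $\ov M(\N\times\R^n)$ as the $i$-th copy,
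and put $x=\sum_i\iota_i\Lambda f_i$. Under either hypothesis,
Theorem~\ref{orbits}(i) gives $\Lambda g=Sx$ with $\|S\|\le1$. Take
$T_i=RS\iota_i\Lambda$.
\end{proof}

By a \textit{parameter} we mean a solid quasi-Banach lattice $\Phi$ of functions
on the set $\cV$ which contains $K(\cdot,f_0)$ for some $f_0\ne0$. The space
$\ov F_{\Phi:K}$ consists of all $f\in\Sigma(\ov F)$ with
$\|f\|:=\|K(\cdot,f)\|_\Phi<\infty$.

\begin{theorem}\label{all}
Let $\ov F=(F^{s_0}_{p_0,q_0},F^{s_1}_{p_1,q_1})$, where $1<p_i,q_i<\infty$. A
quasi-Banach space $X$ belongs to $Int(\ov F)$ if and only if $X=\ov F_{\Phi:K}$,
with equivalence of quasi-norms, for some parameter $\Phi$.
\end{theorem}

\begin{proof}
Let $X=\ov F_{\Phi:K}$. By Theorem~\ref{orbits}(ii), each $T\in\fL(\ov F)$ is
bounded on $X$. Applying the same result to operators of rank one, we get
\[
\|f\|_{\Sigma(\ov F)}K(\cdot,u)\le\gamma\|u\|_{\Delta(\ov F)}K(\cdot,f),
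\qquad f\in\Sigma(\ov F),\ u\in\Delta(\ov F).
\]
This gives the continuous embeddings $\Delta(\ov F)\subset X\subset\Sigma(\ov F)$.
By the Aoki-Rolewicz theorem we may assume that $\Phi$ is $r$-normed, $0<r\le1$.
If $\sum\|f_i\|_X^r<\infty$, then $\sum f_i$ converges in $\Sigma(\ov F)$, and
$K(\cdot,\sum_{i\ge N}f_i)\le\sum_{i\ge N}K(\cdot,f_i)$. The right side tends to
$0$ in $\Phi$, so $X$ is complete.

Conversely, let $X\in Int(\ov F)$ be $u$-normed, $0<u\le1$, and put $r=u/(1+u)$.
Define
\[
\|\phi\|_\Phi=\inf\Big\{\Big(\sum_{i}\|f_i\|_X^r\Big)^{1/r}:
|\phi|\le\sum_{i}K(\cdot,f_i)\Big\},
\]
the infimum being over finite or countable families. The $r$-th power of this
functional is countably subadditive, and $|\phi(V)|\le C_V\|\phi\|_\Phi$. Hence
$\Phi$ is a parameter. Clearly $\|K(\cdot,f)\|_\Phi\le\|f\|_X$.

Now let $K(\cdot,g)\le\sum K(\cdot,f_i)$, where $f_i\ne0$ and
$S=\sum\|f_i\|_X^r<\infty$. The numbers $\mu_i=\|f_i\|_X^r/S$ sum to $1$, so that
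$K(\cdot,g)\le\sup_iK(\cdot,f_i/\mu_i)$. Since $(1-r)u=r$, we have
$\sum\|f_i/\mu_i\|_X^u=S^{1+u}$. Proposition~\ref{div} gives
$g=\sum T_i(f_i/\mu_i)$ with $\|T_i\|\le\gamma$. This series converges in $X$, and
$\|g\|_X\preceq S^{(1+u)/u}=S^{1/r}$. Thus $\|g\|_X\preceq\|K(\cdot,g)\|_\Phi$.
\end{proof}

\begin{remark}
We have used only that $\ov F$ is a retract of some $\ov M(\Omega)$. So
Theorems~\ref{orbits}(ii) and~\ref{all} hold, with other constants, for every such
retract. By Rychkov's extension theorem \cite{Ry}, this covers the same couples on
bounded Lipschitz domains.
\end{remark}

\section{Localizable spaces and subquotients of $L^p$}\label{TL}

From now on we are in the Sobolev case. Then $\Psi_V(c)=\|c\|_V^p$, where
\begin{equation}\label{norm}
\|c\|_V=\inf\Big(\sum_{i,l}\Big(\sum_k4^{ks_i}|a^k_{il}|^2\Big)^{p/2}\Big)^{1/p},
\end{equation}
and the infimum is over all vectors $a^k\in c_kV\subset\C^{m_0+m_1}$, $k\ge0$. Each
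$T\in\fL(\ov l)$ satisfies $\|Tc\|_V\le\|T\|\|c\|_V$, and $\|e_0\|_V>0$ because
$0\notin V$. Using diagonal and rank one operators, we see that $\|\cdot\|_V$ is a
lattice norm and
\begin{equation}\label{between}
\|e_0\|_V\|c\|_{l^2_{s_0}}\le\|c\|_V\le\|e_0\|_V\|c\|_{l^2_{s_1}}.
\end{equation}
Let $E_V$ be $l^2_{s_0}$ with this equivalent norm. Then
$K(V,f)=\|f\|_{F^{E_V}_p}$.

By \eqref{norm}, $E_V$ is a quotient of a subspace of an $l^p$-sum of Hilbert
spaces, and so it is an $SQ_p$-space. The constraints in \eqref{norm} are separate
for each $k$. Hence the upper and lower estimates of the lattice $l^p(l^2)$ give
\begin{equation}\label{estimates}
\big\|(c_k\|e_k\|_V)\big\|_{l^{\max(p,2)}}\le\|c\|_V\le
\big\|(c_k\|e_k\|_V)\big\|_{l^{\min(p,2)}}.
\end{equation}

\begin{definition}
A sequence lattice is \textit{admissible} if its norm on $c_{00}$ is the pointwise
limit of a net of norms $\|\cdot\|_V$. For $a\le b$, the class $\cE_p(a,b)$
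consists of the sequence lattices $E$ which are $SQ_p$-spaces and satisfy
$\|\tau^d\|_{E\to E}\le\max(2^{ad},2^{bd})$ for all $d\in\Z$.
\end{definition}

\begin{lemma}\label{adm}
Let $E$ be admissible. Then $E\in\cE_p(s_0,s_1)$, its norm satisfies
\eqref{between} and \eqref{estimates}, and
$\|Tx\|_{L^p(E)}\le\|T\|\|x\|_{L^p(E)}$ for all
$T\in\fL(\ov M(\Omega),\ov M(\Omega'))$.
\end{lemma}

\begin{proof}
The bounds for the shifts, the matrix form of \eqref{kw}, and the inequalities
\eqref{between} and \eqref{estimates} hold for each $E_V$ and pass to the limit.
By Theorem~\ref{orbits}(i),
\[
\|P_NTP_{N'}x\|_{L^p(E_V)}\le\|T\|\|P_{N'}x\|_{L^p(E_V)}.
\]
Pointwise convergence of norms on a finite-dimensional space is uniform on bounded
sets, so the same inequality holds for $E$. Let $N'\to\infty$ and then
$N\to\infty$.
\end{proof}

\begin{lemma}\label{separation}
Let $\rho$ be a quasi-norm on $c_{00}$ and $C\ge1$. Suppose that
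$\sum_j\rho(z'_j)^p\le C\sum_j\rho(z_j)^p$ whenever $z,z'$ are finitely supported
arrays and $z'=Tz$ with $\|T\|_{\fL(\ov M(\N))}\le1$. Then $\rho$ is equivalent to
the norm of an admissible lattice.
\end{lemma}

\begin{proof}
Fix a finite set $S\subset c_{00}\setminus\{0\}$. The vectors
$(\Psi_V(c)/\rho(c)^p)_{c\in S}$, $V\in\cV$, form a convex cone in $\R^S$. Suppose
that it misses the open cube $(1,2C)^S$. Then some $\lambda\ne0$ in $\R^S$ is
nonnegative on the cone and nonpositive on the cube. The second property means that
$2C\sum\lambda_c^+\le\sum\lambda_c^-$.

Let $z^\pm$ be the arrays with rows $(\lambda^\pm_c)^{1/p}c/\rho(c)$, $c\in S$. The
first property says that $\sum_j\Psi_V(z^-_j)\le\sum_j\Psi_V(z^+_j)$ for all $V$.
By Theorem~\ref{orbits}(i), $z^-=Tz^+$ with $\|T\|\le1$. Hence
$\sum\lambda_c^-\le C\sum\lambda_c^+$, and $\lambda=0$, a contradiction.

So for each $S$ there is $V_S$ with $\rho^p\le\Psi_{V_S}\le2C\rho^p$ on $S$. A
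pointwise convergent subnet of $(\|\cdot\|_{V_S})_S$ gives the required norm.
\end{proof}

\begin{theorem}\label{local}
For a quasi-Banach space $X$ the following conditions are equivalent:

(a) $X\in Int(\ov H)$, and $X$ is relatively closed and localizable;

(b) $X=F^E_p$, with equivalence of quasi-norms, for an admissible lattice $E$.

The lattice $E$ is determined by $X$ up to equivalence of norms. Moreover, every
sequence lattice $E$ with $F^E_p\in Int(\ov H)$ has an equivalent admissible norm.
\end{theorem}

\begin{proof}
Fix $\chi\in C_c^\infty$ equal to $1$ on the support of $\psi$, and put
$\chi_j=\chi(\cdot-j)$. Let $J_1c$ be the image under $J$ of the array whose first
row is $c$ and whose other rows vanish. Let $J_1'f$ be the first row of $J'f$. Since
$\|J_1c\|_{F^E_p}=\|h\|_{L^p}\|c\|_E$, the lattice is unique. The last assertion
follows from Lemmas~\ref{discrete} and~\ref{separation}.

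$(b)\Longrightarrow(a)$. The space $F^E_p$ is intermediate by \eqref{between}. It is
relatively closed by Fatou's lemma, and hence complete. Lemma~\ref{adm}, applied to
$\Lambda TR$, gives the interpolation property. By the localization principle for
$H^{s_i}_p$, the maps
\[
Uf=(\Lambda(\psi_jf))_j,\qquad U'(x_j)_j=\sum_j\chi_jRx_j
\]
act boundedly between the couples $\ov H$ and $\ov M(\Z^n\times\R^n)$, and
$U'U=\mathrm{id}$. Lemma~\ref{adm}, applied to $UR$ and $\Lambda U'$, yields
$\|Uf\|_{L^p(E)}\cong\|f\|_{F^E_p}$. This is localizability.

$(a)\Longrightarrow(b)$. We first show that $l^p(X)$ is an interpolation space for
$l^p(\ov H)=(l^p(H^{s_0}_p),l^p(H^{s_1}_p))$. Take a large integer $b$ and an
injection $\beta:\N\times\Z^n\to b\Z^n$, and define
\begin{align*}
Q(f_i)_i&=\sum_{i,j}(\psi_jf_i)\big(\cdot+j-\beta(i,j)\big),\\
Q'g&=\Big(\sum_j\chi_j\,g\big(\cdot-j+\beta(i,j)\big)\Big)_i .
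\end{align*}
If $b$ is large enough, then $Q'Q=\mathrm{id}$, and the support of each $\psi_l$
meets that of at most one summand of $Q$. Let $Y$ be $X$, $H^{s_0}_p$ or
$H^{s_1}_p$. Translations are uniformly bounded on $Y$. Applying localizability to
the whole sum, to each summand and to each $f_i$, we obtain
\[
\|Q(f_i)_i\|_Y^p\cong\sum_{i,j}\|\psi_jf_i\|_Y^p\cong\sum_i\|f_i\|_Y^p .
\]
The localization principle also gives $Q'\in\fL(\ov H,l^p(\ov H))$. For
$T\in\fL(l^p(\ov H))$ and $G\in l^p(X)$ it follows that
\[
\|TG\|_{l^p(X)}\cong\|(QTQ')QG\|_X\preceq\|T\|\|G\|_{l^p(X)}.
\]

Next, $J_1$ and $J_1'$, applied row by row, make $\ov M(\N)$ a retract of
$l^p(\ov H)$. So $\rho(c)=\|J_1c\|_X$ satisfies the hypothesis of
Lemma~\ref{separation}, and $\rho\cong\|\cdot\|_E$ on $c_{00}$ for an admissible $E$.

Finally, let $f\in\Sigma(\ov H)$ and $x=P_N\Lambda f$. Round each nonzero value
$|x_k(\omega)|$ down to a power of $2$. Up to a null set, the resulting function
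takes countably many nonzero values $c^i\in c_{00}$, on sets $\Omega_i$ of finite
positive measure. Put $G=(|\Omega_i|^{1/p}J_1c^i)_i$. Then
$\|G\|_{l^p(X)}\cong\|x\|_{L^p(E)}$. Pointwise multipliers, averages over the sets
$\Omega_i$, and the maps $J_1,J_1'$ give operators between $\ov M(\R^n)$ and
$l^p(\ov H)$ that send $x$ to $G$ and $G$ to $x$. Their norms are bounded
independently of $f$ and $N$. Regarding $\ov H$ as the first coordinate of
$l^p(\ov H)$, we conclude that
\[
\|P_N\Lambda f\|_{L^p(E)}\preceq\|f\|_X,\qquad
\|RP_N\Lambda f\|_X\preceq\|\Lambda f\|_{L^p(E)}.
\]
Since $RP_N\Lambda f\to f$ in $\Sigma(\ov H)$ and $X$ is relatively closed,
$X=F^E_p$.
\end{proof}

At the cost of an arbitrarily small change in the range of smoothness, the affine
subspaces can be removed from the description.

\begin{theorem}\label{SQ}
Let $s_0<a\le b<s_1$ and $f,g\in H^{s_0}_p$.

(i) If $\|g\|_{F^E_p}\le\|f\|_{F^E_p}$ for all $E\in\cE_p(s_0,s_1)$, then $g=Tf$ for
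some $T\in\fL(\ov H)$ with $\|T\|\le\gamma$.

(ii) If $g=Tf$ with $T\in\fL(\ov H)$, then $\|g\|_{F^E_p}\le C\|T\|\|f\|_{F^E_p}$ for
all $E\in\cE_p(a,b)$, where $C$ does not depend on $E$, $T$ or $f$.

(iii) Let $E$ be a sequence lattice with
$\|\tau^d\|_{E\to E}\preceq\max(2^{ad},2^{bd})$, $d\in\Z$. Then $F^E_p\in Int(\ov H)$
if and only if $E$ is isomorphic to a subspace of a quotient of an $L^p$-space.
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{orbits}(ii), since $E_V\in\cE_p(s_0,s_1)$. For
(ii), apply Lemma~\ref{diag} to $\Lambda TR$. Its norm on $L^p(E)$ is at most
\[
C_p\gamma\|T\|\sum_{d\in\Z}\max(2^{ad},2^{bd})\min(2^{-ds_0},2^{-ds_1}),
\]
and the series converges. In (iii) we have $2^{ak}\preceq\|e_k\|_E\preceq2^{bk}$, so
$F^E_p$ is an intermediate Banach space. The proof of (ii) gives sufficiency, with a
constant depending also on the isomorphism. Necessity follows from
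Theorem~\ref{local} and Lemma~\ref{adm}.
\end{proof}

\begin{remark}
For $p\ne2$ the property in (iii) is not a matter of convexity and concavity. Every
$SQ_p$-space is UMD, while there are $\min(p,2)$-convex and $\max(p,2)$-concave
lattices that are not UMD \cite{Qiu}.
\end{remark}

\begin{problem}\label{problem}
Does part (iii) remain true if the condition on the shifts is weakened to
$E\in Int(l^2_{s_0},l^2_{s_1})$?
\end{problem}

\section{The classical methods do not suffice}\label{Iter}

Let $\varphi>0$ be a quasi-concave function on $(0,\infty)$, and put
$\varphi(u,v)=u\varphi(v/u)$ for $u,v>0$. Two lattice norms $|\cdot|_0,|\cdot|_1$ on
$\C^m$ define the Calder\'on-Lozanovskii norm
\[
\inf\{\max(|u|_0,|v|_1):u,v>0,\ |z|\le\varphi(u,v)\}.
\]
We say that an interpolation functor is of \textit{Calder\'on-Lozanovskii type} if,
for some $\varphi$, it gives this norm on all finite-dimensional lattice couples, up
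to constants independent of the couple. Both complex methods are of this type
\cite{Cal64}. So are the Gustavsson-Peetre method \cite{GP} and Ovchinnikov's
methods; see \cite{Ov,Ni}.

Let $\cG$ be the smallest class of Banach spaces which contains $H^{s_0}_p$ and
$H^{s_1}_p$ and has the following property. If $Y_0,Y_1\in\cG$, then $\cG$ contains
$Y_0\cap Y_1$, every Banach $K$-space of $(Y_0,Y_1)$, and the value at $(Y_0,Y_1)$ of
every functor of Calder\'on-Lozanovskii type. Clearly $\cG\subset Int(\ov H)$. For
$p=2$ a single step already gives all Banach interpolation spaces.

\begin{theorem}\label{noniter}
Let $p\ne2$. There is $f\in H^{s_0}_p$ such that the Banach interpolation space
$\mathrm{Orb}(f)$ does not coincide, even up to equivalence of norms, with any space
in $\cG$.
\end{theorem}

The idea is that an upper bound for a norm from $\cG$, on a set $I$ of frequencies,
has a certificate whose length is almost linear in $|I|$. There are too many
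different orbits for such short certificates.

\subsection{Certificates}

For $Y\in\cG$ and a finitely supported array $z$ put
\[
|z|_Y=\sup\{\|Jz'\|_Y:|z'|\le|z|\}.
\]
This is a lattice norm, equivalent to $\|Jz\|_Y$. Let $M\ge1$, $N\ge2$ and
$\emptyset\ne I\subset\{1,\dots,N\}$. We denote by $\C^{M\times I}$ the arrays
supported in the first $M$ rows and the columns from $I$. Constants below may depend
on the spaces, but not on $M$, $N$ or $I$.

If $P$ is the restriction to $\C^{M\times I}$, then $JPJ'$ is a uniformly bounded
projection on each $Y\in\cG$. So $K$-functionals and interpolation functors can be
computed, up to constants, inside $\C^{M\times I}$. Since $Y$ is intermediate, any two
of the norms $|\cdot|_Y$ are $2^{O(N)}$-equivalent there. Also, any operator on $l^p$
acting in a single column is bounded on the couple $\ov M(\N)$ with the same norm.
Hence there are numbers $w_k(Y)>0$ with
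\begin{equation}\label{column}
|z|_Y\cong w_k(Y)\|z\|_{l^p}\quad\text{if $z$ is supported in the column $k$.}
\end{equation}

We define finite families $\cW_d(I)$ of solid subsets of $\C^{M\times I}$. They
depend on $M$ and $N$, but not on a choice of spaces from $\cG$. The family
$\cW_0(I)$ consists of the balls about $0$ of radius $2^\alpha$, where $\alpha\in\Z$
and $|\alpha|\le N^2$, for the two norms of $\ov M(\N)$. The family $\cW_{d+1}(I)$
consists of the sets of the following two kinds.

(W1) The sums $\sum_\nu(W_\nu\cap W'_\nu)$ with $W_\nu,W'_\nu\in\cW_d(I_\nu)$. Here
$\emptyset\ne I_\nu\subset I$, and each $k$ lies in at most $2\log_2N+2$ of the sets
$I_\nu$.

(W2) The sets of all $z$ for which there are $u\in W$ and $v\in W'$ with
\[
|z_{jk}|\le\max_{(\alpha,\beta)\in G_k}\min(2^\alpha|u_{jk}|,2^\beta|v_{jk}|)
\quad\text{for all }j,k.
\]
Here $W,W'\in\cW_d(I)$, and each $G_k$, $k\in I$, is a nonempty set of at most
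$2\log_2N+2$ pairs of integers from $[-N^2,N^2]$.

Note that $\cW_d(I)\subset\cW_{d+1}(I)$. The lists $(I_\nu)$ and $(G_k)$ can be chosen
in $\exp O(|I|\log^2N)$ ways, and $\sum_\nu|I_\nu|=O(|I|\log N)$. By induction on $d$,
\begin{equation}\label{count}
\log|\cW_d(I)|\le C_d|I|(\log N)^{d+1}.
\end{equation}

\begin{lemma}\label{cert}
For each $X\in\cG$ there is $d$ such that, for every $A>0$, the following holds with
some $C$ and all sufficiently large $N$. If $z\in\C^{M\times I}$, $|z|_X\le\lambda$
and $2^{-AN}\le\lambda\le2^{AN}$, then there is $W\in\cW_d(I)$ with
\[
z\in W\subset\{z':|z'|_X\le C\lambda\}.
\]
\end{lemma}

\begin{proof}
For $X=H^{s_i}_p$ take $d=0$. Suppose that $X$ is obtained in one step from spaces
$Y_0,Y_1$ for which the lemma holds with a common $d$. Write
$|\cdot|_i=|\cdot|_{Y_i}$ and $\rho_k=w_k(Y_0)/w_k(Y_1)$, so that
$|\log\rho_k|=O(N)$. Since the sets $W$ are solid, we may assume that $|z|_X=\lambda$.

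\textit{Functors of Calder\'on-Lozanovskii type.} We have $|z|\le\varphi(u,v)$ with
$|u|_0,|v|_1\preceq\lambda$. In the column $k$ replace $u$ by $\max(u,v/(N\rho_k))$
and $v$ by $\max(v,\rho_ku/N)$. By \eqref{column} and the triangle inequality over at
most $N$ columns, we still have $|u|_0,|v|_1\preceq\lambda$. Now
$\rho_k/N\le v_{jk}/u_{jk}\le N\rho_k$.

For positive numbers $u',v',t$ we have $\varphi(t)\min(u',v'/t)\le\varphi(u',v')$,
and the reverse inequality holds with the factor $2$ if $t\le v'/u'\le2t$. For each
$t=2^i\in[\rho_k/(2N),N\rho_k]$ put into $G_k$ the pair $(\alpha,\alpha-i)$, where
$2\varphi(t)\le2^\alpha<4\varphi(t)$. These integers are $O(N)$. Choose $W\ni u$ and
$W'\ni v$ by the lemma for $Y_0$ and $Y_1$. The set (W2) then contains $z$, and all
its elements have $X$-norm $\preceq\lambda$.

\textit{$K$-spaces and intersections.} Let $K(t,\cdot)$ be the Peetre $K$-functional
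of the norms $|\cdot|_0,|\cdot|_1$ on $\C^{M\times I}$, and put $\phi(t)=K(t,z)$. In
both cases $K(\cdot,z')\le\phi$ implies $|z'|_X\preceq\lambda$.

Take an optimal decomposition $z=a+b$ for $K(t,z)$. Move the columns of $b$ with
$\rho_k\le t/N$ into $a$, and the columns of $a$ with $\rho_k\ge Nt$ into $b$. By
\eqref{column}, each column costs $O(\phi(t)/N)$. We obtain $z=a(t)+b(t)$ with
\[
|a(t)|_0+t|b(t)|_1\preceq\phi(t).
\]
In the column $k$ we have $a(t)=z$ if $\rho_k\le t/N$, and $a(t)=0$ if $\rho_k\ge Nt$.

Choose $\kappa=2^{O(N)}$ so that the two norms are $\kappa$-equivalent and
$N/\kappa\le\rho_k\le\kappa/N$. Then $a(1/\kappa)=0$ and $a(\kappa)=z$. We use the
usual discretization of a concave function \cite{Ja,BK}. Put $t_0=1/\kappa$. If
$t_\nu<\kappa$, let $t_{\nu+1}$ be the least $t\in(t_\nu,\kappa]$ with
\[
\phi(t)\ge2\phi(t_\nu)\quad\text{and}\quad
\frac{\phi(t)}t\le\frac{\phi(t_\nu)}{2t_\nu},
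\]
or $\kappa$ if there is no such $t$. Then $t_{\nu+1}\ge4t_\nu$, except perhaps at the
last step.

Put $\alpha_\nu=\phi(t_{\nu+1})$ and $\beta_\nu=\phi(t_\nu)/t_\nu$. For each $\nu$,
either $\alpha_\nu\le2\phi(t_\nu)$ or $\beta_\nu\le2\phi(t_{\nu+1})/t_{\nu+1}$. So
$\min(\alpha_\nu,t\beta_\nu)\le2\phi(t)$ on $[t_\nu,t_{\nu+1}]$. Summing the other
terms geometrically, we get
\begin{equation}\label{geom}
\sum_\nu\min(\alpha_\nu,t\beta_\nu)\le6\phi(t),\qquad1/\kappa\le t\le\kappa .
\end{equation}

The arrays $u_\nu=a(t_{\nu+1})-a(t_\nu)$ sum to $z$, and $|u_\nu|_0\preceq\alpha_\nu$,
$|u_\nu|_1\preceq\beta_\nu$. The array $u_\nu$ is supported in the columns
\[
I_\nu=\{k\in I:t_\nu/N<\rho_k<Nt_{\nu+1}\}.
\]
Each $k$ lies in at most $\log_2N+2$ of these sets, and we discard the empty ones. The
logarithms of $\alpha_\nu$ and $\beta_\nu$ are $O(N)$. So the lemma for $Y_0$ and
$Y_1$ gives sets $W_\nu,W'_\nu\in\cW_d(I_\nu)$ containing $u_\nu$, on which
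$|\cdot|_0\preceq\alpha_\nu$ and $|\cdot|_1\preceq\beta_\nu$, respectively. The set
(W1) contains $z$. By \eqref{geom}, each of its elements $z'$ satisfies
$K(t,z')\preceq\phi(t)$ on $[1/\kappa,\kappa]$. Both sides are linear for
$t\le1/\kappa$ and constant for $t\ge\kappa$, so this holds for all $t$. Hence
$|z'|_X\preceq\lambda$.
\end{proof}

\subsection{Many different orbits}

Put $r=\max(p,p')/2>1$. For a large integer $m$ let
\begin{gather*}
b=\lfloor m^{\min(1,r-1)/5}\rfloor,\qquad M=m^2b,\qquad N=m^6,\\
I=\{m^3,2m^3,\dots,m^6\}.
\end{gather*}
Split $I$ into $m$ groups of size $m^2$. A \textit{word} is a subset of $I$ with one
element in each group. A \textit{system} is a sequence $\cA=(A_1,\dots,A_M)$ of words.
We give the set of systems the uniform probability. A system is \textit{regular} if
each $k\in I$ lies in at most $2b$ of its words and $|A_j\cap A_l|\le6$ for $j\ne l$.
Finally, put
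\[
S(\cA,\cA')=\sum_{j,l}|A_j\cap A'_l|^r .
\]

\begin{lemma}\label{words}
Let $0<\varepsilon\le1$. If $m$ is large enough, then at least half of all systems are
regular, and for every regular $\cA$
\[
\mathbb P\{\cA':S(\cA,\cA')\ge\varepsilon Mm^r\}\le e^{-Mm}.
\]
\end{lemma}

\begin{proof}
Two independent words have at least $7$ common points with probability at most
$m^7m^{-14}$, and $M^2\le m^5$. By Chernoff's inequality, a given $k$ lies in more than
$2b$ words with probability at most $e^{-b/3}$. This proves the first claim.

Let $\cA$ be regular and let $B$ be a word. Put $n_j=|A_j\cap B|$ and
$\eta(B)=\max_jn_j/m$. Then $\sum n_j\le2bm$. The terms with $n_j<m^{3/4}$ contribute
at most $2bm\cdot m^{3(r-1)/4}=o(m^r)$ to $\sum n_j^r$. There are at most $2bm^{1/4}$
other indices. By inclusion-exclusion, the sum of $n_j$ over them is at most
$m+3(2bm^{1/4})^2\le2m$. Hence, uniformly in $B$,
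\[
\sum_jn_j^r\le\big(2\eta(B)^{r-1}+o(1)\big)m^r .
\]
Fix $\eta>0$ with $2\eta^{r-1}\le\varepsilon/4$. For large $m$ the last sum is at most
$3m^r$, and it is at most $\varepsilon m^r/2$ if $\eta(B)\le\eta$. So the inequality
$S(\cA,\cA')\ge\varepsilon Mm^r$ forces $\eta(A'_l)>\eta$ for at least
$\varepsilon M/6$ indices $l$. For large $m$ the probability of this is at most
\[
2^M\big(M2^mm^{-2\eta m}\big)^{\varepsilon M/6}\le e^{-Mm}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noniter}]
Fix $s\in(s_0,s_1)$. For a system $\cA$ let $z(\cA)$ be the array with entries
$2^{-ks}$ for $k\in A_j$, and $0$ elsewhere.

We claim that for every $i\in\N$ and all large $m$ there is a regular $\cA$ such that
\begin{equation}\label{star}
\begin{gathered}
\text{each $W\in\cW_i(I)$ that contains $z(\cA)$}\\
\text{also contains some $z(\cA')$ with $S(\cA,\cA')<Mm^r/i$.}
\end{gathered}
\end{equation}
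Otherwise, by Lemma~\ref{words}, the regular systems would be covered by $|\cW_i(I)|$
events of probability at most $e^{-Mm}$. This contradicts \eqref{count}, since
$|I|=m^3$, while $Mm=m^3b$ and $b$ grows like a power of $m$.

For each $i$ choose such $m_i$ and $\cA_i$, with $m_{i+1}^3\ge2m_i^6$, and put
$z=\sum_iz(\cA_i)$. The column $k$ of $z$ has $l^p$-norm at most $k2^{-ks}$, so
$f=Jz\in H^{s_0}_p$.

Suppose that $\mathrm{Orb}(f)$ coincides with some $X\in\cG$. The array $z(\cA_i)$ is
the restriction of $z$ to a set of columns, so the norms $|z(\cA_i)|_X$ are bounded.
Fix a large $i$, and write $\cA,m,M,I$ for the corresponding objects. By
Lemma~\ref{cert} and \eqref{star}, there is a system $\cA'$ such that
\[
S(\cA,\cA')<Mm^r/i,\qquad z(\cA')=Tz,\qquad\|T\|_{\fL(\ov M(\N))}\le C,
\]
where $C$ does not depend on $i$.

Let $\zeta,\zeta'$ be the $0$-$1$ incidence matrices of $\cA,\cA'$. Pair the identity
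$z(\cA')=Tz$ with the array $(2^{ks}\zeta'_{jk})$, and expand $T$ by Lemma~\ref{diag}.
If $k\in I$ and $l\ne k$ is a nonzero column of $z$, then $|k-l|\ge m^3/2$. By
\eqref{decay}, the terms with $d\ne0$ contribute at most
\[
CM\sum_{k\in I}\ \sum_{l:\,|k-l|\ge m^3/2}l\,2^{-\delta|k-l|}=o(1).
\]
Hence $Mm/2\le|\langle D_0\zeta,\zeta'\rangle|$, where $D_0$ is diagonal and has norm
at most $C$ on $l^p(l^2)$.

Let $p<2$. Write $\zeta$ as the sum of its $M$ rows, each of norm $m^{1/2}$. The image
of the $j$-th row under $D_0$ is supported in the columns from $A_j$. By H\"older's
inequality,
\begin{align*}
|\langle D_0\zeta,\zeta'\rangle|
&\le Cm^{1/2}\sum_j\Big(\sum_l|A_j\cap A'_l|^{p'/2}\Big)^{1/p'}\\
&\le Cm^{1/2}M^{1-1/(2r)}S(\cA,\cA')^{1/(2r)}.
\end{align*}
For $p>2$ the same bound follows by splitting $\zeta'$ into rows and using the adjoint
of $D_0$. In both cases $Mm/2\le CMm\,i^{-1/(2r)}$, which is false for large $i$.
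\end{proof}

\section{Applications}\label{Appl}

Throughout this section $s_0<s<s_1$. Theorem~\ref{SQ}(iii) with $E=l^q_s$ gives the
following result. Its ``if'' part is classical, since it also follows by complex
interpolation between $F^s_{p,p}$ and $F^s_{p,2}$.

\begin{corollary}
Let $1\le q\le\infty$. Then $F^s_{p,q}\in Int(H^{s_0}_p,H^{s_1}_p)$ if and only if
$\min(p,2)\le q\le\max(p,2)$.
\end{corollary}

The two classical fractional Sobolev spaces are $B^s_{p,p}=F^s_{p,p}$, given by the
real method, and $H^s_p$, given by the complex method. They are the extreme
localizable interpolation spaces of smoothness $s$.

\begin{corollary}
Let $X\in Int(\ov H)$ be relatively closed and localizable, and suppose that
$B^s_{p,1}\subset X\subset B^s_{p,\infty}$. Then $B^s_{p,p}\subset X\subset H^s_p$ if
$p\le2$, and $H^s_p\subset X\subset B^s_{p,p}$ if $p\ge2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{local}, $X=F^E_p$ with $E$ admissible. Testing the two embeddings on
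the functions $J_1e_k$ gives $\|e_k\|_E\cong2^{ks}$. Now use \eqref{estimates}.
\end{proof}

In the Brudnyi-Kruglyak theory every $K$-monotone Banach space has a Banach parameter.
For a Banach space, the proof of Theorem~\ref{all} gives only a $\frac12$-normed
parameter. Local convexity cannot be restored.

\begin{proposition}
If $p\ne2$, there is a Banach space $X\in Int(\ov H)$ which is not of the form
$\ov H_{\Phi:K}$ for any normed parameter $\Phi$ on $\cV$.
\end{proposition}

\begin{proof}
Let $\theta=\min(1/2,1/p')$. Define the Banach space $Z(\Omega)$ by the norm
\[
\|x\|_Z=\inf\sum_I|I|^\theta\|x^I\|_{L^p(l^2_s)}.
\]
The infimum is over all decompositions $x=\sum_Ix^I$, where $I$ runs over the finite
sets of indices $k$ and $x^I$ is supported in $I$. By \eqref{decay}, each
$T\in\fL(\ov M(\Omega),\ov M(\Omega'))$ is bounded from $Z(\Omega)$ to $Z(\Omega')$. So
$X=\{f:\Lambda f\in Z(\R^n)\}$ is a Banach interpolation space, and
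$\|Jz\|_X\cong\|z\|_Z$.

Put $u=\min(p,2)$. Given $m\ge2$, take $t\in\N$ so large that $N=mt$ satisfies
$N^{1/u}\le t$. For $I\subset\{1,\dots,N\}$ consider two arrays with entries $2^{-ks}$,
$k\in I$. In the \textit{row array} they stand at the positions $(1,k)$, and in the
\textit{diagonal array} at the positions $(k,k)$. If $p>2$, let $y$ be the row array of
$\{1,\dots,N\}$ and $z_I$ the diagonal array of $I$. If $p<2$, exchange the two kinds.
The functional that sums $2^{ks}z_{jk}$ over the support of $y$ has norm at most $1$ on
$Z(\N)$, by H\"older's inequality. Hence
\[
\|y\|_Z\ge N,\qquad\|z_I\|_Z\le|I|^{1/2+1/\max(p,p')}.
\]

Let $I$ be the set of values of $m$ independent uniform samples from $\{1,\dots,N\}$.
Fix $V\in\cV$, put $w_k=2^{-ks}\|e_k\|_V$ for $1\le k\le N$, and let $\sigma$ be the sum
of the $t$ largest $w_k$. With probability at least $1/e$, exactly one sample falls
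among those $t$ indices. Therefore
\[
\mathbb E\,K(V,z_I)\ge\mathbb E\max_{k\in I}w_k\ge\frac{\sigma}{et}.
\]
On the other hand, by \eqref{estimates},
$K(V,y)\le\|w\|_{l^u}\le\sigma+N^{1/u}\sigma/t\le2\sigma$. By Lemma~\ref{discrete} we
get $K(V,Jy)\preceq t\,\mathbb E\,K(V,Jz_I)$ for all $V$.

If $X=\ov H_{\Phi:K}$ with $\Phi$ normed, the triangle inequality in $\Phi$ would give
$mt\preceq t\,m^{1/2+1/\max(p,p')}$. This is false for large $m$.
\end{proof}

\end{document}
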